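\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\dR}{\mathrm{dR}}
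\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Cois}{Cois}
\DeclareMathOperator{\LT}{LagThick}
\DeclareMathOperator{\LF}{LagFol}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Lagrangian thickenings of coisotropic morphisms]{Relative Lagrangian thickenings of shifted coisotropic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a morphism of derived Artin stacks locally of finite presentation or, more generally, of formal prestacks. We prove that the space of $n$-shifted coisotropic structures on $f$ is equivalent to the space of its relative $(n+1)$-shifted Lagrangian thickenings. This settles a conjecture that Tomi\'c stated for affine derived schemes. When the target is a point, it recovers his description of shifted Poisson structures. We deduce a classification of coisotropic structures with non-degenerate target by their symplectic reductions, and an AKSZ theorem for manifolds with boundary and Poisson targets.
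\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The cotangent bundle of a Poisson manifold $Y$ is a Lie algebroid with a compatible symplectic form. A submanifold $X\subset Y$ is \defterm{coisotropic} exactly when its conormal bundle, which is always Lagrangian, is a subalgebroid (see Weinstein \cite{Wei} and Cattaneo \cite{Cat}). The leaf space of this subalgebroid is the \defterm{coisotropic reduction} of $X$. If $Y$ is symplectic and the reduction is a manifold, then the reduction is symplectic too.

In derived geometry, shifted symplectic and Lagrangian structures are due to Pantev, To\"en, Vaqui\'e and Vezzosi (\cite{PTVV}). Shifted Poisson structures were defined by these authors with Calaque (\cite{CPTVV}) and by Pridham (\cite{Pri}). The theory of shifted coisotropic structures was developed by Melani and Safronov (\cite{MSI,MSII}).

Tomi\'c proved that a shifted Poisson structure on a derived scheme $X$ locally of finite presentation is the same thing as a formal leaf space with a Lagrangian structure (\cite[Theorem 5.6]{T1}):
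\begin{equation}\label{eq:tomic}
\Pois(X,n)\simeq\LT(X,n+1).
\end{equation}
In \cite{T2} he extended \eqref{eq:tomic} to prestacks locally of finite presentation with a deformation theory and a perfect cotangent complex. Both results concern a single Poisson object. For a morphism of affine derived schemes he conjectured a relative version (\cite[Conjecture 1]{T1}), and he records that Costello and Rozenblyum had announced the case of a symplectic target. The strategy he sketches depends on a further conjecture, from \cite{HMS}, comparing coisotropic and Lagrangian intersections.

\subsection{Main results}
We prove Tomi\'c's conjecture, and we do so without any affineness or representability assumption. Call a prestack \defterm{formal} if it is locally almost of finite presentation, has a deformation theory, and has a perfect cotangent complex. Derived Artin stacks locally of finite presentation are formal. A \defterm{thickening} is a morphism of formal prestacks that is an equivalence on reduced rings.

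Let $f:X\to Y$ be a morphism of formal prestacks. A \defterm{relative $(n+1)$-shifted Lagrangian thickening} of $f$ is a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
X\ar[r,"f"]\ar[d] & Y\ar[d]\\
L\ar[r] & Z
\end{tikzcd}
\end{equation}
whose vertical maps are thickenings, together with:
\begin{itemize}
\item an $(n+1)$-shifted symplectic structure on $Z$;
\item Lagrangian structures on $Y\to Z$ and on $L\to Z$;
\item a Lagrangian structure on the thickening $X\to L\times_ZY$, for the $n$-shifted symplectic structure of this Lagrangian intersection.
\end{itemize}
We write $\LT(f,n+1)$ for the space of these data. It is the space that appears in the conjecture, where $Z$, $L$ and $L\times_ZY$ are called $Y^{\mathrm{symp}}$, $X/\!/f$ and $X^{\mathrm{symp}}$.

\begin{theorem}[\ref{thm:main}]
For every morphism $f:X\to Y$ of formal prestacks and every integer $n$, there is an equivalence
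\[\Cois(f,n)\simeq\LT(f,n+1).\]
The $n$-shifted Poisson structure on $Y$ corresponds to $Y\to Z$, and the induced $(n-1)$-shifted Poisson structure on $X$ corresponds to $X\to L\times_ZY$.
\end{theorem}

The case $Y=\Spec k$ gives an equivalence \eqref{eq:tomic} for all formal prestacks. The case of a non-degenerate target gives the following reduction theorem.

\begin{corollary}[\ref{cor:red}]
An $n$-shifted coisotropic structure on $f$ whose Poisson structure on $Y$ is non-degenerate is the same as a thickening $X\to L$, $n$-shifted symplectic structures on $Y$ and $L$, and a Lagrangian structure on $X\to L\times\overline Y$.
\end{corollary}

The next corollary is the Poisson counterpart of a theorem of Calaque (\cite{Cal}). Its case $\partial M=\emptyset$ is in \cite{T1,T2}.

\begin{corollary}[\ref{cor:aksz}]
Let $Y$ be an $n$-shifted Poisson formal prestack and $M$ a compact oriented $d$-manifold with boundary. Then $\Map(M,Y)\to\Map(\partial M,Y)$ has an $(n-d+1)$-shifted coisotropic structure.
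\end{corollary}

The proof has three steps.
\begin{itemize}
\item In Section \ref{sec:geom} we work in families over an affine scheme and translate relative Lagrangian thickenings into filtered algebra. This uses the integration theorems of Brantner--Magidson--Nuiten (\cite{BMN}) and Fu (\cite{Fu}).
\item In Section \ref{sec:alg} we prove the algebraic form of the theorem. Following the proposal in \cite{T1}, we attach a square of Poisson centers to a coisotropic structure. The new point is that all the Lagrangian data come from one strict identity between Liouville forms (Proposition \ref{prop:key}). To see that the resulting map is an equivalence, we rescale the brackets to zero and compute to first order.
\item In Section \ref{sec:proof} we glue over the de Rham prestacks, as in \cite{CPTVV,MSII,T2}. The use of brackets of filtration degree $-2$ in this step is an idea of \cite{T2}.
\end{itemize}
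We use neither the conjecture of \cite{HMS}, nor \eqref{eq:tomic}, nor the equivalence between non-degenerate Poisson structures and symplectic structures. In the absolute case we use the same foliation as \cite{T1}; its form is constructed differently, and we do not compare the two forms. Proposition \ref{prop:key} is an infinitesimal version of the relation between Poisson maps and actions of symplectic groupoids (\cite{MW}). The use of the Euler vector field is classical in graded symplectic geometry (\cite{Roy}), and arguing one weight at a time goes back to \cite{Pri}.

\section{Preliminaries}
We work over a field $k$ of characteristic zero. Categories are $\infty$-categories unless they are called strict, and algebras are commutative unless an operad is named. We abbreviate ``(locally) almost of finite presentation'' to (l)afp. For prestacks and their closed forms we follow \cite[Section 3]{T1}.

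\subsection{Bases and filtered objects}
A \defterm{base} is a stable presentably symmetric monoidal category $\cC$ with a symmetric monoidal colimit-preserving functor from graded $k$-modules. We write $\ell$ for the image of $k$ placed in weight $1$. Cotangent complexes are taken relative to the unit of $\cC$, and perfect means dualizable.

A base is \defterm{affine} if $\cC$ is the category of graded modules over a possibly unbounded cdga $D$, graded by a lattice, and $\ell$ is $D$ shifted by an element of this lattice. When we let $D$ vary, the lattice and this element stay fixed. A \defterm{cell algebra} is a strict $D$-algebra $D[x^i]$ with well-ordered generators, such that the differential of each generator involves only earlier ones. Cell modules and cell algebras over an operad are defined likewise.

Filtrations are decreasing, and $E(p)$ is $E$ placed in filtration degree $p$. On complete filtered objects, $\gr$ is conservative and symmetric monoidal, and it preserves limits, colimits and internal Homs. On complete non-negatively filtered algebras, the functor $F\mapsto(\Fil^0F\to\gr^0F)$ has the left adjoint $(P\to A)\mapsto\DR(A/P)$, and $\gr\DR(A/P)\simeq\Sym_A(\bL_{A/P}[-1])$. See \cite[\S\S2.1--2.2]{T1}. We write $\DR^{\ge2}(A)$ for the second step of the Hodge filtration of $\DR(A/\mathbf 1)$. Closed $2$-forms of degree $m$, twisted by $\ell$, are the points of the complex
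\[\cA(A,m)=\Hom\bigl(\mathbf 1,\DR^{\ge2}(A)\otimes\ell[m+2]\bigr).\]

\subsection{Lagrangian foliations}
A \defterm{foliation} over an algebra $A$ is a complete non-negatively filtered algebra $F$ with an equivalence $\gr^0F\simeq A$, such that $\Sym_A(M_F)\to\gr F$ is an equivalence, where $M_F=\gr^1F$. It is \defterm{perfect} if $M_F$ is, and we then put $N_F=M_F^\vee$. Computing forms inside complete filtered objects, we set
\[\cA_1(F,m)=\Hom\bigl(\mathbf 1(1),\DR^{\ge2}(F)\otimes\ell[m+2]\bigr).\]
The filtered module $\bL_F\otimes_FA(0)$ has two graded pieces, $\bL_A$ and $M_F$. So $\gr^1$ of its exterior square is $M_F\otimes_A\bL_A$. For $F$ perfect, a point of $\cA_1(F,m)$ therefore has a \defterm{symbol}
\[N_F\to\bL_A\otimes\ell[m].\]

\begin{defn}\label{def:lf}
Let $u:B\to A$ be a morphism of algebras with perfect cotangent complexes.
\begin{itemize}
\item $\LF(A,m)$ is the space of perfect foliations $F$ over $A$ with a point of $\cA_1(F,m)$ whose symbol is an equivalence.
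\item Consider a morphism $G\to K$ of perfect foliations lying over $u$, with a point of
\[\fib\bigl(\cA_1(G,n+1)\to\cA_1(K,n+1)\bigr).\]
Then $F=K\otimes_GB(0)$ is a perfect foliation over $A$. Since $\cA_1(B(0),n+1)=0$, we get a point of $\cA_1(F,n)$. We let $\LF(u,n+1)$ be the space of such data for which the symbols on $G$ and on $F$ are equivalences.
\end{itemize}
\end{defn}

By definition there are maps $\LF(A,n)\leftarrow\LF(u,n+1)\to\LF(B,n+1)$.

\subsection{Poisson and coisotropic structures on algebras}\label{ssec:operads}
For a strict algebra $A$ over an affine base, put
\[\Pol^p(A,n)=\Hom_A\bigl(\Sym^p_A(\Omega^1_A\otimes\ell[n+1]),A\bigr).\]
Let $\fg^p(A,n)$ be the weight zero part of $\Pol^p(A,n)\otimes\ell[n+1]$. With the Schouten bracket, $\fg(A,n)=\prod_{p\ge2}\fg^p(A,n)$ is a dg Lie algebra. A Maurer--Cartan element $\pi$ is an $L_\infty$-structure by multiderivations. These are the algebras over an operad $\widehat\bP_{n+1}$ that is quasi-isomorphic to the Poisson operad $\bP_{n+1}$ (\cite{Mel}). The \defterm{center} $\fZ(A)$ is the $\bP_{n+2}$-algebra $\prod_{p\ge0}\Pol^p(A,n)$, with differential twisted by $\{\pi,-\}$.

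A strict $\bP_{[n+1,n]}$-algebra consists of a $\bP_{n+1}$-algebra $B$, a $\bP_n$-algebra $A$, and a morphism of $\bP_{n+1}$-algebras $\mu=\sum_p\mu_p:B\to\fZ(A)$ (\cite[\S3.4]{MSI}). We grade these operads by giving weight $1$ to the brackets and weight $p$ to $\mu_p$. They then act in any base, an operation of weight $r$ being twisted by $\ell^r$. We let $\Pois(B,n)$ be the space of $\bP_{n+1}$-structures on an algebra $B$, and $\Cois(u,n)$ the space of $\bP_{[n+1,n]}$-structures with underlying morphism $\mu_0=u$. The notation $A/B$ indicates $B$-linear structures. Over an affine base, strict algebras model these spaces (\cite{Hin}).

\begin{thm}[Melani, Melani--Safronov]\label{thm:MS}
Over an affine base, let $B$ be a cell algebra and $u:B\to A$ a cell algebra over $B$.
\begin{enumerate}
\item The tautological map $\MC(\fg(B,n))\to\Pois(B,n)$ is an equivalence.
\item $\Cois(u,n)\simeq\MC(\fg(u,n))$ for an $L_\infty$-algebra $\fg(u,n)=\prod_{p\ge2}\fg^p(u,n)$ that fits in a graded fiber sequence $\fg(A/B,n-1)\to\fg(u,n)\to\fg(B,n)$.
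\item The resulting fiber sequence over the zero bracket is
\[\Pois(A/B,n-1)\to\Cois(u,n)\to\Pois(B,n),\]
where the first map gives $B$ the zero bracket and takes $\mu=u$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1) and (2) are proved in \cite{Mel} and \cite[\S\S4.1--4.3]{MSI}; see also \cite[Theorem 1.8]{MSII}. The operadic resolutions used there are homogeneous for our grading. The twist by $\ell$ therefore only selects a weight in each convolution algebra, as in \cite[Section 4]{T1}.

Statement (3) is read off from the construction. The algebra $\fg(u,n)$ is the convolution algebra of the Swiss-cheese resolution, twisted by the commutative structure. It is the sum of the operations on $B$, the operations on $A$ and the mixed operations, and the forgetful map is the projection to the first summand. The kernel consists of polyvectors on the cone of the map of Harrison complexes that models $A\otimes_B\bL_B\to\bL_A$. The strict $B$-linear multiderivations of $A$ lie in the second summand. They vanish when an argument comes from $B$, so they form a dg Lie subalgebra of the kernel. Its inclusion is induced by the quasi-isomorphism from the cone to $\Omega^1_{A/B}$, so it is a quasi-isomorphism. Its Maurer--Cartan elements are the structures described in (3).
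\end{proof}

\begin{lm}\label{lm:limits}
The spaces $\Pois$, $\Cois$ and $\LF$ are functorial in the base, and they take limits of bases to limits of spaces.
\end{lm}

\begin{proof}
A complete non-negatively filtered object $E$ is the same as the tower $(E/\Fil^pE)_p$. Towers, algebras over an operad, dualizable modules and mapping complexes all commute with limits of categories. Symmetric monoidal colimit-preserving functors commute with $\Sym$ and with the quotients of $\DR$ by its Hodge filtration.
\end{proof}

\section{Formal geometry and relative Lagrangian thickenings}\label{sec:geom}
In this section we reduce relative Lagrangian thickenings, in families over an affine scheme, to Definition \ref{def:lf}.

\subsection{Non-degeneracy}
We write $\cA(Z,m)$ for the complex of closed $2$-forms of degree $m$ on a prestack $Z$. An isotropic structure on $i:X\to Z$ is a point of $\fib(\cA(Z,m)\to\cA(X,m))$. It induces a map $\Theta:\bT_{X/Z}\to\bL_X[m-1]$ through the projection
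\begin{equation}\label{eq:theta}
\fib(\wedge^2i^*\bL_Z\to\wedge^2\bL_X)\to\bL_{X/Z}[-1]\otimes\bL_X .
\end{equation}

\begin{lm}\label{lm:nd}
An isotropic structure on a thickening is Lagrangian, with symplectic target, as soon as $\Theta$ is an equivalence. Moreover, $\LT(f,n+1)$ is the space of squares \eqref{eq:square} with vertical thickenings, together with a point of the total fiber of $\cA(-,n+1)$ on the square, such that the maps $\Theta$ of $Y\to Z$ and of $X\to L\times_ZY$ are equivalences.
\end{lm}

\begin{proof}
Pullback along a thickening $i$ is conservative on perfect complexes, because field-valued points lift. The map $i^*\bT_Z\to i^*\bL_Z[m]$ sits in a morphism of fiber sequences whose other two components are shifts of $\Theta$ and of its dual. This proves the first claim.

A point of the total fiber consists of a form on $Z$, null-homotopies of it on $Y$ and on $L$, and a null-homotopy of their difference on $X$. So it remains to show that $L\to Z$ is automatically Lagrangian. On $W=L\times_ZY$ the two isotropic structures give a morphism of fiber sequences
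\[\begin{tikzcd}[row sep=small]
\bT_{L/Z}\ar[r]\ar[d]&\bT_W\ar[r]\ar[d]&\bT_Y\ar[d]\\
\bL_L[n]\ar[r]&\bL_W[n]\ar[r]&\bL_{Y/Z}[n].
\end{tikzcd}\]
The right map is an equivalence by hypothesis, and the middle one by the first claim. So the left map is an equivalence on $W$. Since $W\to L$ is a thickening, it is an equivalence on $L$.
\end{proof}

\subsection{Formal families and their forms}
For an afp connective algebra $R$, put $\bD(R)=\DR(R_\red/R)$. For an lafp prestack $Z$, put $\bD(Z)=\lim_{\Spec R\to Z}\bD(R)$, with $R$ afp.

\begin{thm}[Brantner--Magidson--Nuiten, Fu]\label{thm:int}
Let $S_0=\Spec R_0$ be reduced of finite type. Consider the lafp prestacks $Z$ under $S_0$ with a deformation theory, such that $S_0\to Z$ is an equivalence on reduced rings and $\bT_{S_0/Z}$ is the dual of an almost perfect module. The functor $\bD$ is an anti-equivalence from their category to that of foliations $P$ over $R_0$ with $\gr^1P$ almost perfect. Each such $Z$ is the convergent completion of a sifted colimit of schemes $\Spec R_i$, where $R_i\to R_0$ is an afp nilpotent extension, and
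\begin{equation}\label{eq:colim}
(\gr^1\bD(Z))^\vee\simeq\bT_{S_0/Z}[1]\simeq\colim_i\,(\gr^1\bD(R_i))^\vee
\end{equation}
in pro-coherent $R_0$-modules.
\end{thm}

This is the combination of the main theorems of \cite{BMN} and \cite{Fu} described in \cite[\S\S3.3--3.4]{T1} and \cite[\S1.4]{T2}. The functor used there is the filtered Chevalley--Eilenberg algebra. It sends $Z$ to $\lim_i\bD(R_i)$ by \cite[3.13, 3.17]{T1}, and this limit is $\bD(Z)$ because $\bD$ is convergent.

For the rest of this section, fix $S=\Spec R$ with $R$ afp, and put $R_0=R_\red$. A \defterm{formal family} is a map $Z\to S$ that is an equivalence on reduced rings, where $Z$ is lafp with a deformation theory and $\bL_{Z/S}$ is perfect.

Let $\cM(S)$ be the base of complete filtered $\bD(R)$-modules, with
\[\ell=\bD(R)(-2).\]
We call this filtration \defterm{internal}. We write $|E|$ for its zeroth step and $\overline E$ for its associated graded. An algebra $P$ in $\cM(S)$ is \defterm{pure} if $\overline P\simeq\Sym_{R_0}(V_P)$ with $V_P$ in weight $1$, and $U_P=\cofib(V_{\bD(R)}\to V_P)$ is perfect. A $P$-module $E$ is \defterm{pure of weight $w$} if $\overline E$ is induced from a perfect $R_0$-module in weight $w$. Such modules are perfect and closed under extensions, and equivalences between them are detected by $-\otimes_PR_0$. If $P$ is pure, then $\bL_P$ is pure of weight $1$, with generators $U_P$.

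\begin{prop}\label{prop:fam}
The functor $\bD$ is an anti-equivalence from formal families to pure algebras. There are natural equivalences $\cA(\bD(Z),m)\simeq\cA(Z/S,m)$, compatible with the restriction of the underlying $2$-forms to $S_0$. All of this commutes with base change in $S$.
\end{prop}

\begin{proof}
A formal family has a unique section over $S_0$, so we may apply Theorem \ref{thm:int} to objects over $S$. We have $U_{\bD(Z)}\simeq\bL_{Z/S}|_{S_0}$. If this module is perfect, then $\bT_{Z/S}$ is a dualizable ind-coherent sheaf by descent along $S_0\to Z$, and so $\bL_{Z/S}$ is perfect; this is the argument of \cite[3.39]{T1}. This proves the first claim. A base change map $\bD(Z)\otimes_{\bD(R)}\bD(R')\to\bD(Z\times_S\Spec R')$ is a map of pure algebras and an equivalence on $U$. Hence it is an equivalence.

For forms we follow \cite[3.43]{T1}. Put $P=\bD(Z)$. Since $\wedge^q\bL_P$ is pure of weight $q$, the twist by $\ell$ has no effect for $q\ge2$, and $\cA(P,m)\simeq|\DR^{\ge2}(P)|[m+2]$. For an afp $R$-algebra $R'$ one has $|\wedge^q\bL_{\bD(R')}|\simeq\wedge^q\bL_{R'/R}$. Indeed, the adic filtration of $R'\to R'_\red$ and the almost perfect modules over it are already complete. This is \cite[3.45, 3.46]{T1} for truncated rings, and the general case follows by convergence. Restriction to the points of $Z$ thus defines a map $\cA(P,m)\to\cA(Z/S,m)$, natural in $Z$ and $S$.

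Forms are convergent (\cite[3.40]{T1}), so the target is $\lim_i\cA(\Spec R_i/S,m)$. It therefore suffices to show that $\wedge^q\bL_P\to\lim_i\wedge^q\bL_{\bD(R_i)}$ is an equivalence. Its graded pieces are the maps
\[\Sym^aV_P\otimes\wedge^qU_P\to\lim_i\,\Sym^aV_{\bD(R_i)}\otimes\wedge^qU_{\bD(R_i)}.\]
Duality is a symmetric monoidal contravariant embedding of almost perfect modules into pro-coherent modules (\cite[Section 2]{Fu}), where tensor powers commute with sifted colimits. So these maps are equivalences by \eqref{eq:colim}. The case $a=0$, $q=2$ gives the compatibility with restriction to $S_0$.
\end{proof}

\subsection{From thickenings to foliations}
\begin{lm}\label{lm:arrow}
The functor $(P\to A)\mapsto F=\DR(A/P)$ is an equivalence from morphisms of pure algebras to foliations $F$ in $\cM(S)$ such that $\gr^0F$ is pure and $M_F$ is pure of weight $1$. Moreover,
\[\cA_1(F,m)\simeq\fib\bigl(\cA(P,m)\to\cA(A,m)\bigr),\]
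and the symbol is given by the projection \eqref{eq:theta}.
\end{lm}

\begin{proof}
We test the unit and the counit of the adjunction on internal associated gradeds. By its universal property, $\overline{\DR(A/P)}$ is the completed symmetric algebra over $R_0$ on the two-step filtered module $\fib(V_P\to V_A)\to V_P$. The filtration is finite in each internal weight, so no completion is needed. Hence the unit is an equivalence.

Conversely, let $F$ be as in the statement, and let $V$ be the internal weight $1$ part of $\overline F$. It is a two-step filtered $R_0$-module. The map $\Sym_{R_0}(V)\to\overline F$ is an equivalence on $\gr$, hence an equivalence. So $\Fil^0F$ is pure and the counit is an equivalence.

Before completion, $\Fil^0$ and $\gr^0$ are symmetric monoidal and preserve colimits, so they commute with $\wedge^q\bL$. Completion again has no effect, by finiteness in each internal weight. The formula for $\cA_1$ now follows from $\Fil^1=\fib(\Fil^0\to\gr^0)$. Likewise, $\bL_F\otimes_FA(0)$ is the two-step filtered module $\bL_{A/P}[-1]\to\bL_P\otimes_PA$, which identifies the symbol.
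\end{proof}

Using forms relative to $S$, we define $\LT(-/S,-)$ for formal families and their morphisms. Lemma \ref{lm:nd} holds for them with the same proof.

\begin{prop}\label{prop:local}
Let $g:X\to Y$ be a morphism of formal families, and let $u:B\to A$ be $\bD(g)$. There are equivalences
\[\LT(X/S,m)\simeq\LF(A,m),\qquad\LT(g/S,n+1)\simeq\LF(u,n+1).\]
They are natural in $S$ and compatible with the two forgetful maps.
\end{prop}

\begin{proof}
For a point of $\LF(A,m)$, the module $N_F\simeq\bL_A\otimes\ell[m]$ is pure of weight $1-2=-1$. So $M_F$ is pure of weight $1$. For a point of $\LF(u,n+1)$ this applies to $M_G$ and $M_F$. It then holds for $M_K$, which is an extension of $M_F$ by $A\otimes_BM_G$.

By Proposition \ref{prop:fam} and Lemma \ref{lm:arrow}, morphisms $G\to K$ of such foliations over $u$ correspond to squares \eqref{eq:square} of formal families, through $G=\DR(B/\bD(Z))$ and $K=\DR(A/\bD(L))$. The same two results identify the forms in Definition \ref{def:lf} with those in Lemma \ref{lm:nd}. Pushouts of pure algebras are pure and $\DR$ is a left adjoint, so $K\otimes_GB(0)\simeq\DR(A/\bD(L\times_ZY))$. Finally, the symbols and the maps $\Theta$ have the same restrictions to $S_0$, and on both sides invertibility is detected there. The absolute statement is proved in the same way.
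\end{proof}

\section{Coisotropic structures and Lagrangian foliations}\label{sec:alg}
In this section the base is affine, and $u:B\to A$ is a morphism of algebras with perfect cotangent complexes. We construct a map $\Psi:\Cois(u,n)\to\LF(u,n+1)$ and prove that it is an equivalence. We write $Q$ for cochain differentials and $d$ for the de Rham differential. Koszul signs are suppressed in coordinate formulas.

\subsection{Liouville forms}
Strict models are rarely finitely generated, so we use continuous forms. Let $A$ be a cell algebra and $N$ a cell $A$-module. Put
\[\cO(N)=\prod_{p\geq 0}\Hom_A(\Sym_A^pN,A)=A[\![\xi_a]\!],\]
where the $\xi_a$ are dual to a basis of $N$. Its homogeneous elements are arbitrary homogeneous sums of monomials in the $\xi_a$ with coefficients in $A$. We filter it by degree in $\xi$ and give it the topology of pointwise convergence. Thus it is the limit of the algebras $A[\xi_a:a\in J]/(\xi)^r$ with $J$ finite.

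Let $\hO^\bullet$ be the limit of the de Rham algebras over $D$ of these quotients. It consists of sums of monomials in $\xi_a,d\xi_a$ with coefficients in $\Omega^\bullet_A$. It is functorial for continuous homomorphisms. Continuous derivations act on it and satisfy Cartan's formulas.

\begin{lm}\label{lm:cont}
Suppose that $N$ is perfect. Let $F$ be $\cO(N)$ with a continuous filtered algebra differential that induces on $\gr F$ the differential coming from $A$ and $N$. Then $F$ is a perfect foliation with $N_F\simeq N$, and the canonical maps $\wedge^q\bL_F\to\hO^q_F$ are filtered equivalences.
\end{lm}

\begin{proof}
Since $N$ is cell and perfect,
\[\Sym^aN^\vee\otimes\wedge^bN^\vee\otimes\wedge^c\bL_A\simeq\Hom_A(\Sym^aN\otimes\wedge^bN,\Omega^c_A).\]
The case $b=c=0$ gives the first claim. For the second, pass to $\gr$ and filter both sides by the number $c$ of differentials of elements of $A$. This filtration is finite, and its graded pieces are the displayed equivalences with $b+c=q$.
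\end{proof}

So strict cocycles in $\Fil^1\hO_F^{\ge2}$ define points of $\cA_1(F,-)$, naturally in $F$.

Now let $A=D[x^i]$ be a cell algebra with a $\widehat\bP_n$-structure $\pi$. Its center is $\cO(N)=A[\![\xi_i]\!]$ for $N=\Omega^1_A\otimes\ell[n]$, with differential $Q=Q_0+\{\pi,-\}$. The identity of $\Omega^1_A$ defines the \defterm{Liouville form}
\[\lambda_A=\sum_i\xi_i\,dx^i,\qquad\text{and we put}\qquad\omega_A=d\lambda_A .\]
The coordinate formula for the Schouten bracket reads
\begin{equation}\label{eq:ham}
\iota_{\{g,-\}}\omega_A=\pm dg.
\end{equation}
We have $Q_0\lambda_A=0$ because the identity is a chain map. By \eqref{eq:ham} and Cartan's formula, $\{\pi,-\}$ preserves $\omega_A$. Hence $Q\omega_A=0$. The symbol of $\omega_A$ is the identity up to sign, so $(\fZ(A),\omega_A)$ is a point of $\LF(A,n)$.

For a strict Poisson morphism $\phi:P\to P'$, let $\fZ(\phi)$ be the complete algebra of multiderivations of $P$ with values in $P'$, with the Chevalley--Eilenberg differential. Thus $\fZ(\mathrm{id}_P)=\fZ(P)$. Let $(B,A,\mu)$ be a strict $\bP_{[n+1,n]}$-algebra such that $B=D[y^j]$ and $A=D[x^i]$ are cell algebras. Put
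\[G=\fZ(B)=B[\![\eta_j]\!],\qquad F=\fZ(A)=A[\![\xi_i]\!],\qquad K=\fZ(\mu)=A[\![\xi_i,\eta_j]\!],\]
and filter $K$ by total degree in $\xi,\eta$. There is a commutative square of filtered cdgas
\begin{equation}\label{eq:centers}
\begin{tikzcd}[row sep=small]
G\ar[r]\ar[d]&K\ar[d]\\
B(0)\ar[r,"\mu"]&F .
\end{tikzcd}
\end{equation}
The top map is composition with $\mu$, and the vertical maps kill the $\eta_j$. The inclusion $F\subset K$ is a map of graded algebras, though not a chain map. We use it to regard $\omega_A$ as a form on $K$.

\begin{prop}\label{prop:key}
The algebra $K$ is a perfect foliation over $A$, and \eqref{eq:centers} is a homotopy pushout. In $\hO^2_K$ we have
\[Q\omega_A=\pm\omega_B,\]
with a sign that depends only on $n$.
\end{prop}

\begin{proof}
On the subalgebra $F$ of $0$-cochains, the differential of $K$ is
\begin{equation}\label{eq:QK}
Q=Q_F+\sum_j\eta_j\,\{\mu(y^j),-\}.
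\end{equation}
The terms of the differential of $K$ that involve $\pi_A$, $\pi_B$, or $\mu_p$ with $p\ge1$ raise the filtration. The remaining terms are dual to the differential of
\[N_K=\mathrm{cone}(A\otimes_B\Omega^1_B\to\Omega^1_A)\otimes\ell[n].\]
So Lemma \ref{lm:cont} applies. The exact sequence $0\to N_F\to N_K\to A\otimes_BN_G\to0$ shows that the square is a homotopy pushout on $\gr$.

We know that $Q_F\omega_A=0$ and $d\omega_A=0$. Cartan's formula, \eqref{eq:QK} and \eqref{eq:ham} then give
\[Q\omega_A=\pm d\sum_j\eta_j\,\iota_{\{\mu(y^j),-\}}\omega_A=\pm d\sum_j\eta_j\,d\mu(y^j).\]
The last sum is the image of $\lambda_B$ under $G\to K$.
\end{proof}

We choose the sign of the Liouville form in each shift so that the sign in the proposition is always $+$. Then $(\omega_B,\omega_A)$ is a point of the fiber in Definition \ref{def:lf}, and the form it induces on $F$ is $\omega_A$. We have obtained a point of $\LF(u,n+1)$ lying over $(\fZ(B),\omega_B)$ and $(\fZ(A),\omega_A)$.

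\subsection{The comparison map}
\begin{lm}\label{lm:cell}
The commutative algebras underlying a cell algebra over $\bP_n$, $\widehat\bP_n$ or $\bP_{[n+1,n]}$ are cell algebras.
\end{lm}

\begin{proof}
Omit the products, the units and the relations involving them from the presentation of the operad. Let $\mathfrak l$ be the free algebra on the cells over the resulting $k$-linear operad. The Leibniz rules extend its operations uniquely to symmetric algebras. So in each color our algebra is $D\otimes\Sym(\mathfrak l)$.

Grade $\mathfrak l$ by the multiset of cells that occur. Finite multisets are well-ordered by comparing their largest elements first. On each graded piece, the differential is the sum of two parts. One comes from the operad and is a differential of that piece. The other is a polynomial in elements with smaller multisets. Choosing a basis of each piece that lists the cycles first gives a cell structure.
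\end{proof}

\begin{prop}\label{prop:psi}
The constructions above define a commutative diagram, natural in $(D,u)$ for base change:
\[\begin{tikzcd}
\Pois(A,n-1)\ar[d,"\Psi_A"]&\Cois(u,n)\ar[l]\ar[r]\ar[d,"\Psi_u"]&\Pois(B,n)\ar[d,"\Psi_B"]\\
\LF(A,n)&\LF(u,n+1)\ar[l]\ar[r]&\LF(B,n+1).
\end{tikzcd}\]
\end{prop}

\begin{proof}
Let $\mathbf S$ be the following strict category. Its objects are the triples $s=(D,B,A)$, where $(B,A)$ is a strict $D$-linear $\bP_{[n+1,n]}$-algebra, and $B,A$ are cell algebras with perfect cotangent complexes. Its morphisms are the strict maps that become quasi-isomorphisms after base change along $D\to D'$. The projection $s\mapsto D$ is a cocartesian fibration. By Lemma \ref{lm:cell} and functorial cell replacement, the classifying space of its fiber over $D$ is the space of all $\bP_{[n+1,n]}$-algebras with perfect cotangent complexes.

Centers are not functorial on $\mathbf S$, so we use the twisted arrow category $\Tw(\mathbf S)$. Its objects are the maps $\phi:s\to s'$, and its morphisms go from $\phi$ to the composites $\beta\phi\alpha$. Put $G_\phi=\fZ(B\to B')$ and $F_\phi=\fZ(A\to A')$.

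The pairs of $\phi$-related polyvectors form a Poisson algebra $\fZ(A)\times_{F_\phi}\fZ(A')$. A pair $(P,P')$ acts on $F_\phi$ by the derivation $g\mapsto P'\circ g\mp g\circ P$, which is the usual formula for the Schouten bracket. Through $b\mapsto(\mu(b),\mu'(\phi b))$, this makes $F_\phi$ an algebra in Poisson $B$-modules. Let $K_\phi$ be the algebra of multiderivations of $B$ with values in $F_\phi$, with the Chevalley--Eilenberg differential.

Pre- and postcomposition make the square $(G_\phi,K_\phi,B'(0),F_\phi)$ a functor on $\Tw(\mathbf S)$, with continuous transition maps. The maps $\Omega^1_A\to\Omega^1_{A'}$ and $\Omega^1_B\to\Omega^1_{B'}$ define Liouville forms on $F_\phi$ and $G_\phi$. By the chain rule, the transition maps preserve these forms strictly. In particular, the identities proved above for $\mathrm{id}_s$ are carried to $\phi$.

The modules $N$ of $G_\phi$, $K_\phi$ and $F_\phi$ are the base changes of those of $\mathrm{id}_s$. So Lemma \ref{lm:cont} applies, each $\phi$ gives a point of $\LF(B'\to A',n+1)$, and every transition map is an equivalence after base change.

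The target functor $\Tw(\mathbf S)\to\mathbf S$ is a cocartesian fibration. Its fibers $(\mathbf S_{/s'})^{\mathrm{op}}$ are weakly contractible, so it is the localization at the morphisms in these fibers. Our functor inverts these morphisms, so it descends to $\mathbf S$. Straightening over $D$ gives a natural map lying over the space of morphisms of algebras. Its fiber at $u$ is $\Psi_u$.

The same construction with a single algebra defines $\Psi_A$ and $\Psi_B$, and the diagram commutes by Proposition \ref{prop:key}. For a single algebra we may also allow $\widehat\bP$-structures. By Lemma \ref{lm:cell} this does not change the classifying spaces. So $\Psi_A$ is given by the center on Maurer--Cartan elements as well.
\end{proof}

\subsection{Rescaling the brackets}
We add one more grading, which we call the $\hbar$-weight, and denote its shifts by $\langle-\rangle$. For a $k$-algebra $T$ graded by $\hbar$-weight, consider the affine base $D\otimes T$ with twist $\ell\langle1\rangle$. Let $\Phi$ be $\Pois(A/B,n-1)$ or one of the six spaces of Proposition \ref{prop:psi}. We write $\Phi[T]$ for the corresponding space attached to $u\otimes T$.

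Taking weight zero parts identifies graded $D[\hbar^{\pm1}]$-modules with $D$-modules, where $\hbar$ has weight $1$. So $\Phi[k[\hbar^{\pm1}]]=\Phi$, compatibly with $\Psi$. We call $T$ \defterm{positive} if its weights are non-negative and $T_0\simeq k$.

\begin{lm}\label{lm:euler}
Let $K_0=\Sym_AM$, with $A$ and $M$ cell, and let a subscript $p\ge1$ denote the degree in $M$. Then $d:(K_0)_p\to(\Omega^1_{K_0})_p$ is a split injection of complexes. Up to shift, $d$ induces a quasi-isomorphism from its cokernel to $\DR^{\ge2}(K_0)_p$. For $p=1$ the cokernel is $M\otimes_A\Omega^1_A$, and the inverse quasi-isomorphism is the symbol.
\end{lm}

\begin{proof}
Let $E$ be the Euler vector field. The operator $\iota_E/p$ commutes with $Q$ in the graded sense, and it contracts the sequence $0\to(K_0)_p\to\Omega^1_p\to\Omega^2_p\to\cdots$. For $p=1$ we have $\Omega^1_1=dM\oplus(M\otimes_A\Omega^1_A)$.
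\end{proof}

\begin{lm}\label{lm:cone}
The functor $\Phi$ has the following properties.
\begin{enumerate}
\item The map $\Phi[k[\hbar]]\to\Phi[k[\hbar^{\pm1}]]=\Phi$ is an equivalence.
\item It preserves pullbacks of positive algebras, and $\Phi[k[\hbar]]\simeq\lim_r\Phi[k[\hbar]/\hbar^r]$.
\item $\Phi[k]$ is contractible.
\end{enumerate}
\end{lm}

\begin{proof}
For Poisson and coisotropic structures, Theorem \ref{thm:MS} gives
\[\Phi[T]\simeq\MC\Bigl(\prod_{p\ge2}\fg^p\otimes T_{p-1}\Bigr),\]
and the three claims follow.

We turn to foliations. For $T$ positive, let $\cE_T$ be the category of complete non-negatively filtered $D\otimes T$-modules whose $\gr^p$ has the form $V\otimes T\langle-p\rangle$ for a $D$-module $V$. The functor $V\mapsto V\otimes T\langle-p\rangle$ is fully faithful. So $\cE_T$ is closed under colimits and tensor products, and $\gr$ takes its values in a category that does not depend on $T$.

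By non-degeneracy, the foliations occurring in $\Phi[T]$ belong to $\cE_T$. So do their modules of forms and the object $\ell^{-1}\langle-1\rangle(1)$. Thus $\Phi[T]$ is a space of algebras and forms in $\cE_T$, subject to conditions on $\gr$. It is therefore enough to prove (1) and (2) for the categories $\cE_T$.

(1) Inverting $\hbar$ is an equivalence from $\cE_{k[\hbar]}$ to complete non-negatively filtered $D$-modules. Its inverse sends $V$ to the object whose $\Fil^p$ has weight $w$ part $\Fil^{\max(p,-w)}V$.

(2) Let $T=\lim T^{(i)}$ be one of the two limits. Fix $b$, and consider base change from $D\otimes T$-modules of weights $\ge b$ to compatible systems of such modules over the $D\otimes T^{(i)}$. Its right adjoint takes the limit of a system. The unit is an equivalence: for pullbacks by exactness, and for the tower because it is eventually constant in each weight. The right adjoint is conservative, because a nonzero system is constant in its lowest nonzero weight. So base change is an equivalence.

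An object $V$ of $\cE_T$ is a tower of such modules $V/\Fil^pV$. By the graded Nakayama lemma, the condition on $\gr^pV$ can be tested after base change to $k$. Hence $\cE_T\simeq\lim\cE_{T^{(i)}}$.

(3) The category $\cE_k$ is that of non-negatively graded $D$-modules. Its foliations are symmetric algebras, and $\cA_1$ consists of the closed forms of degree $1$ in the generators. By Lemma \ref{lm:euler}, such a form is the same as its symbol. So $\LF(B,n+1)[k]$ is the space of modules $N_G$ with an equivalence to $\bL_B\otimes\ell[n+1]$, which is contractible. The same holds for $A$.

For $u$, the further data are a module $N_K$, a map $N_K\to A\otimes_BN_G$, and a null-homotopy of its composite to $\bL_A\otimes\ell[n+1]$. This amounts to a map $N_K\to\bL_{A/B}\otimes\ell[n]$. The symbol on $F$ is invertible exactly when this map is. So the space of further data is contractible too.
\end{proof}

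For positive $T$, the unit $k\to T$ now gives $\Phi[T]$ a base point. On the Poisson side it is the zero structure.

\subsection{The first-order computation}
Let $\cX[T]$ be the fiber of $\LF(u,n+1)[T]\to\LF(B,n+1)[T]$ over the base point. By Theorem \ref{thm:MS}(3), the map that $\Psi_u$ induces on fibers is a map
\[\psi:\Pois(A/B,n-1)[T]\to\cX[T].\]

\begin{prop}\label{prop:first}
Let $T=k\oplus k\epsilon$ be a square-zero algebra, with $\epsilon$ of $\hbar$-weight $w\ge1$ and of any cohomological degree. Then $\psi$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lm:cone}(2) and (3), both sides form $\Omega$-spectra as the degree of $\epsilon$ varies. So it is enough to prove that $\psi$ is bijective on $\pi_1$, for every degree of $\epsilon$. Put $p=w+1$. Below, $H$ denotes cohomology in the degree and weight determined by $\epsilon$, $n$ and $\ell$.

\emph{Step 1: a model for the base point.} Take $B$ cell, and $A$ cell over $B$. Represent the point of $\LF(u,n+1)[k]$ by
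\[G_0=\Sym_BM_G\to K_0=\Sym_AM_K,\]
where $M_G$ is a cell module and $A\otimes_BM_G\to M_K$ is a relative cell inclusion, with quotient $M_F$. K\"ahler forms and strict derivations then compute the derived ones. By Lemma \ref{lm:euler}, we can represent the form by $(d\lambda,d\theta)$, with
\[\lambda\in M_G\otimes_B\Omega^1_B,\qquad\theta\in M_K\otimes_A\Omega^1_A,\qquad Q\lambda=0,\qquad Q\theta=\pm\lambda.\]
The images of $\theta$ in $M_F\otimes\Omega^1_A$ and in $M_K\otimes\Omega^1_{A/B}$ are cocycles. They are non-degenerate by the proof of Lemma \ref{lm:cone}(3). We call the second one $\bar\theta$.

A $G_0$-linear derivation $v$ of $K_0$ satisfies $\iota_vd\lambda=0$. So $v\mapsto\iota_vd\theta$ is a chain map. Up to shift and twist, it fits in a morphism of short exact sequences
\[\begin{tikzcd}[row sep=small,column sep=small]
\Hom_A(M_F,K_0)\ar[r]\ar[d]&\Der_{G_0}(K_0)\ar[r]\ar[d]&\Hom_A(\Omega^1_{A/B},K_0)\ar[d]\\
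K_0\otimes_A\Omega^1_A\ar[r]&\Omega^1_{K_0}\ar[r]&K_0\otimes_AM_K .
\end{tikzcd}\]
The outer maps are the contractions with the two non-degenerate cocycles. So we get an isomorphism
\begin{equation}\label{eq:contr}
H(\Der_{G_0}(K_0))_w\xrightarrow{\ \sim\ }H(\Omega^1_{K_0})_p ,\qquad v\mapsto\iota_vd\theta,
\end{equation}
where the subscript $w$ selects the derivations that raise polynomial degree by $w$. We will also use the map
\[\tau:H(\Der_B(K_0))_w\to H(K_0)_p,\qquad\tau(v)=\iota_v\theta .\]
It depends only on the graded $B$-algebra $K_0$ and on the class of $\bar\theta$.

\emph{Step 2: the group $\pi_1\cX[T]$.} Let $\cY$ be the space of deformations of $K_0$ to an algebra in $\cE_T$ under $G_0\otimes T$. Its loops are the automorphisms $1+\epsilon v$, so $\pi_1\cY=H(\Der_{G_0}(K_0))_w$. The fiber of the forgetful map $\cX[T]\to\cY$ consists of the forms $d\theta+\epsilon\gamma$, with $\gamma$ a cocycle of $\DR^{\ge2}(K_0)_p$. Their non-degeneracy is automatic, since it is tested over $k$. The connecting map of this fibration is the Lie derivative
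\[\partial:H(\Der_{G_0}(K_0))_w\to H(\DR^{\ge2}(K_0))_p,\qquad v\mapsto\pm d\,\iota_vd\theta.\]
By \eqref{eq:contr} and Lemma \ref{lm:euler}, $\partial$ is surjective in every degree. Hence $\pi_1\cX[T]=\ker\partial$.

The same two results give a bijection $H(K_0)_p\to\ker\partial$, $g\mapsto v_g$, characterized by $\iota_{v_g}d\theta=dg$ in cohomology. Since $\theta=\iota_Ed\theta$, we have
\[\tau(v_g)=\iota_{v_g}\iota_Ed\theta=\pm\iota_E\,dg=\pm p\,g .\]
Thus $\tau$ restricts to a bijection $\pi_1\cX[T]\to H(K_0)_p$.

\emph{Step 3: the composite $\tau\psi$.} Consider a strict $B$-linear $\bP_n$-algebra $A$, cell over $B$, with $\mu=u$. By \eqref{eq:QK}, the $B$-linear center $\fZ(A/B)\subset F\subset K$ is a sub-cdga of $K$ containing $B$. The inclusion is a filtered quasi-isomorphism, because on the modules $N$ it is induced by the projection from the cone to $\Omega^1_{A/B}$. It is natural on twisted arrow categories, and it is equally defined after tensoring the base with $T$.

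Consequently $\psi$ and $\Psi_{A/B}$ agree once we retain only the underlying $B$-linear foliation. At the base point this identifies $K_0$ with $\bigoplus_q\Pol^q(A/B,n-1)$. It identifies $\bar\theta$ with the Liouville form $\lambda_{A/B}$ up to sign, because the null-homotopy on $K$ is $d\lambda_A$.

By Theorem \ref{thm:MS}(1), $\pi_1\Pois(A/B,n-1)[T]=H(\Pol^p(A/B,n-1))$. The loop attached to a cocycle $g$ is the Maurer--Cartan element $\epsilon\,dt\,g$ over $k[t,dt]$. The differential of its center is the constant one plus $\epsilon\,dt\,\{g,-\}$. It is conjugate to the constant one by $1\pm\epsilon t\{g,-\}$. So the image of the loop is the automorphism $1\pm\epsilon\{g,-\}$. By \eqref{eq:ham},
\[\tau\psi(g)=\pm\iota_{\{g,-\}}\lambda_{A/B}=\pm\iota_E\,dg=\pm p\,g.\]
Hence $\tau\psi$ is bijective. By Step 2, $\psi$ is bijective on $\pi_1$.
\end{proof}

\begin{thm}\label{thm:alg}
The maps $\Psi_A$, $\Psi_u$ and $\Psi_B$ are equivalences. They induce the same diagram of equivalences over the bases $\cM(S)$, naturally in $S$.
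\end{thm}

\begin{proof}
First let $T=k\oplus k\epsilon$. When $B=D$, we have $\cX[T]=\LF(A,n)[T]$ and $\psi=\Psi_A[T]$. So Proposition \ref{prop:first} shows that the absolute comparison map is an equivalence on $T$, for every algebra and every shift. For a general $u$, the map $\Psi_u[T]$ is then the middle of a morphism of fiber sequences of spectra whose outer maps $\psi$ and $\Psi_B[T]$ are equivalences. So it is an equivalence.

For $r\ge1$ there is a pullback of positive algebras
\[k[\hbar]/\hbar^{r+1}\simeq(k[\hbar]/\hbar^r)\times_{k\oplus k\epsilon}k,\]
with $\epsilon$ of weight $r$ and degree $-1$. By Lemma \ref{lm:cone} and induction on $r$, the three maps are equivalences on every $k[\hbar]/\hbar^r$. They are then equivalences on $k[\hbar]$, and hence on $k[\hbar^{\pm1}]$. This is the first claim.

Let $D_S$ be the Rees algebra of $\bD(R)$, which is a graded algebra over $k[s]$. Complete filtered $\bD(R)$-modules are the $s$-complete graded $D_S$-modules. So $\cM(S)$ is the limit of the affine bases $D_S\otimes_{k[s]}k[s]/s^r$, naturally in $S$. The second claim follows from Lemma \ref{lm:limits} and the naturality of $\Psi$.
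\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $f:X\to Y$ be a morphism of formal prestacks. For an afp affine scheme $S$ over $X_\dR$, we have formal families $X_S=X\times_{X_\dR}S$ and $Y_S=Y\times_{Y_\dR}S$. We write $f_S:X_S\to Y_S$ for the induced map, and $u_S:B_S\to A_S$ for $\bD(f_S)$. The objects $Y_S$ and $B_S$ are defined for every $S$ over $Y_\dR$.

\subsection{Coisotropic structures on formal prestacks}
Let $k(\infty)$ be the ind-object formed by the twists $k(-r)$, $r\ge0$. In \cite{CPTVV} and \cite[Definitions 1.1 and 2.1]{MSII}, a Poisson structure on $Y$ is an untwisted $\bP_{n+1}$-structure on the presheaf $S\mapsto B_S\otimes k(\infty)$, linear over $\bD(S)\otimes k(\infty)$. A coisotropic structure on $f$ is such a structure, together with an extension of its restriction to $X_\dR$ to a $\bP_{[n+1,n]}$-structure on $u_S\otimes k(\infty)$. We use the same definitions for formal prestacks.

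These spaces are Maurer--Cartan spaces of graded Lie algebras of global polyvectors (\cite[Theorem 1.2, Proposition 2.6, Theorem 2.7]{MSII}). For affine $X$ and $Y$, taking global sections identifies these polyvectors with those of Theorem \ref{thm:MS}. So in that case we recover the spaces of Section \ref{ssec:operads} over $k$.

\begin{lm}\label{lm:twist}
Computing in the bases $\cM(S)$, we have $\Pois(Y,n)\simeq\lim_{S\to Y_\dR}\Pois(B_S,n)$. Moreover, $\Cois(f,n)$ is the pullback of
\[\Pois(Y,n)\to\lim_{S\to X_\dR}\Pois(B_S,n)\leftarrow\lim_{S\to X_\dR}\Cois(u_S,n).\]
\end{lm}

\begin{proof}
The first statement is the observation of \cite{T2}, and the same argument gives both. Tensoring with $k(\infty)$ trivializes $\ell$. It therefore maps the limits in the statement to $\Pois(Y,n)$ and $\Cois(f,n)$. It suffices to compare the graded Lie algebras in each polyvector degree $p\ge2$.

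By the fiber sequence of Theorem \ref{thm:MS}(2), both are built from modules $E_p$ of the form $\Sym^p(\bT_{B_S}[-n-1])$ or $\Sym^p(\bT_{A_S/B_S}[-n])$. In terms of the internal filtration, the comparison maps are limits over $S$ of the maps
\[\Fil^{-2(p-1)}E_p\to\colim_r\Fil^{-r}E_p\]
to the Tate realizations (\cite[\S1.5]{CPTVV}). These are equivalences, because $E_p$ is pure of weight $-p$ and $2(p-1)\ge p$.
\end{proof}

\subsection{Descent for relative Lagrangian thickenings}
\begin{lm}\label{lm:desc}
We have $\LT(Y,m)\simeq\lim_{S\to Y_\dR}\LT(Y_S/S,m)$. Moreover, $\LT(f,m)$ is the pullback of
\[\LT(Y,m)\to\lim_{S\to X_\dR}\LT(Y_S/S,m)\leftarrow\lim_{S\to X_\dR}\LT(f_S/S,m).\]
\end{lm}

\begin{proof}
Since $Y$ is lafp, $Y_\dR$ commutes with filtered colimits of rings. So it is the colimit of the afp affine schemes over it, and each of its points factors through one of them. Prestacks $Z$ over $Y_\dR$ are therefore the same as compatible systems $(Z_S)$.

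The prestack $Y_\dR$ is formal and has zero cotangent complex. Hence $Z$ is formal and agrees with $Y_\dR$ on reduced rings exactly when every $Z_S$ is a formal family. In that case $\cA(Z,m)\to\lim_S\cA(Z_S/S,m)$ is an equivalence. Indeed, by \cite[Theorem 2.6]{CS}, the Hodge graded pieces of both sides are shifts of $\Gamma(Z,\wedge^q\bL_Z)$. Non-degeneracy can be tested over each $S$. Finally, a thickening of $Y$ has a unique map to $Y_\dR$ under $Y$. This proves the first claim, which is also in \cite{T2}.

Put $\widehat Y=Y\times_{Y_\dR}X_\dR$. The same argument over $X_\dR$ identifies the two limits in the second claim with $\LT(\widehat Y,m)$ and $\LT(X\to\widehat Y,m)$. In a square \eqref{eq:square} we have $L_\dR\simeq X_\dR$. So $L\to Z$ factors uniquely, under $X$, through $\widehat Z=Z\times_{Y_\dR}X_\dR$, and $L\times_ZY\simeq L\times_{\widehat Z}\widehat Y$. By Lemma \ref{lm:nd}, extending a Lagrangian thickening $Y\to Z$ to $f$ is then the same as extending $\widehat Y\to\widehat Z$ to $X\to\widehat Y$. This is the second claim.
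\end{proof}

\subsection{Proof of the theorem}
\begin{thm}\label{thm:main}
For every morphism $f:X\to Y$ of formal prestacks and every integer $n$, there is a commutative diagram whose vertical maps are equivalences:
\[\begin{tikzcd}[column sep=small]
\Pois(X,n-1)\ar[d,"\sim"]&\Cois(f,n)\ar[l]\ar[r]\ar[d,"\sim"]&\Pois(Y,n)\ar[d,"\sim"]\\
\LT(X,n)&\LT(f,n+1)\ar[l]\ar[r]&\LT(Y,n+1).
\end{tikzcd}\]
The bottom maps send \eqref{eq:square} to $X\to L\times_ZY$ and to $Y\to Z$. In particular, \cite[Conjecture 1]{T1} holds.
\end{thm}

\begin{proof}
Theorem \ref{thm:alg} and Proposition \ref{prop:local} give equivalences
\[\Cois(u_S,n)\simeq\LF(u_S,n+1)\simeq\LT(f_S/S,n+1),\]
and the corresponding equivalences for $A_S$ and $B_S$. They are natural in $S$ and compatible with both forgetful maps. Taking limits over $S$, they identify the cospan of Lemma \ref{lm:twist} with that of Lemma \ref{lm:desc}. The theorem follows by taking pullbacks.
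\end{proof}

We write $\overline Y$ for a symplectic prestack $Y$ with the opposite form.

\begin{cor}\label{cor:red}
The space of $n$-shifted coisotropic structures on $f$ whose Poisson structure on $Y$ is non-degenerate is equivalent to the space of the following data: a thickening $X\to L$, $n$-shifted symplectic structures on $Y$ and $L$, and a Lagrangian structure on $X\to L\times\overline Y$.
\end{cor}

\begin{proof}
The connecting map $\gr^0\to\gr^1[1]$ of a center is $\{\pi_2,-\}$. So the map $\bL_Y\to\bL_{Y/Z}\simeq\bT_Y[-n]$ is contraction with the bivector, up to sign. Hence the Poisson structure is non-degenerate if and only if $\bL_Z=0$. By Proposition \ref{prop:fam}, this means that $Z\simeq Y_\dR$.

All closed $2$-forms on $Y_\dR$ vanish, so an $(n+1)$-shifted Lagrangian structure on a map to $Y_\dR$ is an $n$-shifted symplectic structure on its source. The map $L\to Y_\dR$ is determined by $f$. Finally, $L\times_{Y_\dR}Y\to L\times\overline Y$ is formally \'etale and preserves the forms. So Lagrangian structures on the maps from $X$ to these two prestacks are the same.
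\end{proof}

\begin{cor}\label{cor:aksz}
Let $Y$ be a formal prestack with an $n$-shifted Poisson structure, and let $M$ be a compact oriented $d$-manifold with boundary. Then $\Map(M,Y)\to\Map(\partial M,Y)$ has an $(n-d+1)$-shifted coisotropic structure.
\end{cor}

\begin{proof}
Let $Y\to Z$ be the Lagrangian thickening of $Y$, and write $Y^M$ for $\Map(M,Y)$. Since $M$ and $\partial M$ are finite homotopy types, $Y^M\to Z^M$ and $Y^{\partial M}\to Z^{\partial M}$ are thickenings. They form a square \eqref{eq:square}. Pulling back the Lagrangian structure along the evaluation maps gives a map
\[C_*(M)\to\fib\bigl(\cA(Z^M,n+1)\to\cA(Y^M,n+1)\bigr),\]
natural in the space $M$. The fundamental class is a cycle of dimension $d-1$ in the fiber of $C_*(\partial M)\to C_*(M)$. It therefore gives a point of the total fiber of $\cA(-,n-d+2)$ on the square.

At a point $y$, use the equivalence $\bT_{Y/Z}\simeq\bL_Y[n]$. The two maps $\Theta$ of Lemma \ref{lm:nd} become the cap products
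\begin{align*}
C^*(\partial M;y^*\bL_Y)[n]&\to C_*(\partial M;y^*\bL_Y)[n-d+1],\\
C^*(M,\partial M;y^*\bL_Y)[n]&\to C_*(M;y^*\bL_Y)[n-d].
\end{align*}
They are equivalences by Poincar\'e--Lefschetz duality. So the square is a relative $(n-d+2)$-shifted Lagrangian thickening, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Future developments}
Two questions are not settled here. The first concerns composition. Coisotropic correspondences compose by Poisson additivity (\cite{MSII,HMS}), while Lagrangian ones compose by fiber products. We have not proved that Theorem \ref{thm:main} intertwines the two, so we make no claim about the conjecture of \cite{HMS}.

The second concerns perfectness, which is part of the definition of a Lagrangian structure used here and excludes many singular varieties. The identity between Liouville forms in Proposition \ref{prop:key} does not use it. This suggests a version of the theorem in which the thickenings have only pro-cotangent complexes.

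\begin{thebibliography}{CPTVV}
\bibitem[BMN]{BMN} L. Brantner, K. Magidson, J. Nuiten, \emph{Formal integration of derived foliations}, arXiv:2502.05257.
\bibitem[Cal]{Cal} D. Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015).
\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).
\bibitem[CS]{CS} D. Calaque, P. Safronov, \emph{Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.
\bibitem[Cat]{Cat} A. S. Cattaneo, \emph{On the integration of Poisson manifolds, Lie algebroids, and coisotropic submanifolds}, Lett. Math. Phys. 67 (2004).
\bibitem[Fu]{Fu} J. Fu, \emph{A duality between Lie algebroids and infinitesimal foliations}, arXiv:2410.04950.
\bibitem[HMS]{HMS} R. Haugseng, V. Melani, P. Safronov, \emph{Shifted coisotropic correspondences}, J. Inst. Math. Jussieu 21 (2022).
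\bibitem[Hin]{Hin} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).
\bibitem[Mel]{Mel} V. Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. 288 (2016).
\bibitem[MS1]{MSI} V. Melani, P. Safronov, \emph{Derived coisotropic structures I: affine case}, Selecta Math. 24 (2018).
\bibitem[MS2]{MSII} V. Melani, P. Safronov, \emph{Derived coisotropic structures II: stacks and quantization}, Selecta Math. 24 (2018).
\bibitem[MW]{MW} K. Mikami, A. Weinstein, \emph{Moments and reduction for symplectic groupoids}, Publ. RIMS 24 (1988).
\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).
\bibitem[Pri]{Pri} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).
\bibitem[Roy]{Roy} D. Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. 315 (2002).
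\bibitem[T1]{T1} N. Tomi\'c, \emph{Shifted Lagrangian thickenings of shifted Poisson derived schemes}, arXiv:2506.23348.
\bibitem[T2]{T2} N. Tomi\'c, \emph{AKSZ construction for shifted Poisson structures}, arXiv:2601.04064.
\bibitem[Wei]{Wei} A. Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan 40 (1988).
\end{thebibliography}
\end{document}
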